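\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\hA}{\widehat A}
\newcommand{\wt}{\widetilde}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ie}{\mathrm{ie}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

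\begin{document}

\title[The Dirac index on incomplete edge spaces]{A Short Proof of the Index Formula\\ for Dirac Operators on Incomplete Edge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Atiyah--Patodi--Singer index theorem; Dirac operators; singular spaces; Hardy inequality}
\subjclass[2020]{58J20; 58J28; 58A35}

\begin{abstract}
We give a short proof of the Albin--Gell-Redman index formula for the spin Dirac operator on a compact incomplete edge space, under the full geometric Witt condition. Pairing the Dirac equation with the sign of the fiber Dirac operator yields a Hardy inequality, valid both on the maximal domain and on the Atiyah--Patodi--Singer domains of truncations of the space. Essential self-adjointness, the Fredholm property and the equality of the indices all follow from this inequality. No parametrix is constructed.
\end{abstract}

\maketitle
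\tableofcontents

\section{Introduction}

Index theory on spaces with isolated conic singularities goes back to Cheeger \cite{Cheeger}, and for the spin Dirac operator to Chou \cite{Chou}; see also \cite{BS}. Separation of variables near a cone point reduces the problem to the index theorem of Atiyah, Patodi and Singer (APS) \cite{APS} on the complement of the cone. Along a singular stratum of positive dimension the variables no longer separate. Albin and Gell-Redman \cite{AGR} showed by microlocal methods that the reduction is nevertheless valid, and deduced an index formula. In this paper we obtain their formula from a differential inequality for one real function of the distance to the stratum.

Let $X$ be a compact stratified space with one singular stratum $Y$. Its resolution is a compact manifold $M$ whose boundary is a fiber bundle
\[
Z\hookrightarrow N=\pa M\xrightarrow{\ \phi\ }Y,\qquad f=\dim Z .
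\]
As in \cite{AGR}, we work with an incomplete edge metric that on a collar $[0,x_0]_x\times N$ is given by
\begin{equation}\label{eq:metric}
g=dx^2+x^2g_Z+\phi^*g_Y,
\end{equation}
where $g_Z+\phi^*g_Y$ is a submersion metric independent of $x$. (For higher order terms see Remark~\ref{rem:perturb}.) The vector fields $\pa_x$, $\frac1x\pa_z$, $\pa_y$ locally span the incomplete edge tangent bundle $T_{\ie}M$, to which $g$ and its Levi-Civita connection $\nabla$ extend smoothly.

Suppose $M$ is even-dimensional and spin, with spinor bundle $\cS=\cS^+\oplus\cS^-$ and Dirac operator $\eth$. Let $\eth_Z$ be the induced family of Dirac operators on the fibers of $\phi$, written out in \eqref{eq:fiberop}. The \emph{geometric Witt condition} requires that on every fiber
\begin{equation}\label{eq:witt}
\Spec(\eth_Z)\cap(-1/2,1/2)=\varnothing .
\end{equation}
The eigenvalues may vary along $Y$ and may equal $\pm1/2$.

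\begin{Theorem}[\cite{AGR}]\label{thm:esa}
If \eqref{eq:witt} holds, then $\eth$ is essentially self-adjoint on $C^\infty_c(M^\circ;\cS)$. The domain $\cD$ of its closure embeds compactly in $L^2(M;\cS)$, and $\eth\colon\cD\to L^2(M;\cS)$ is Fredholm.
\end{Theorem}

Over the boundary, $T_{\ie}M$ is the orthogonal sum $\ang{\pa_x}\oplus TN/Y\oplus\phi^*TY$. The index formula involves two connections on $\ang{\pa_x}\oplus TN/Y\to N$. The first, $\nabla^{v_+}$, is the compression of $\nabla|_N$ to this subbundle. The second, $\nabla^{\pt}$, is the direct sum of the compressions to $\ang{\pa_x}$ and to $TN/Y$. Put $\cD^+=\cD\cap L^2(M;\cS^+)$.

\begin{mainthm}[Albin--Gell-Redman \cite{AGR}]
Let $(M,g)$ be a compact, even-dimensional, spin incomplete edge space satisfying \eqref{eq:witt}. Then
\begin{equation}\label{eq:main}
\Ind\big(\eth\colon\cD^+\to L^2(M;\cS^-)\big)
=\int_M\hA(M)+\int_Y\hA(Y)\Big({-\frac12}\widehat\eta(\eth_Z)+\int_ZT\hA(\nabla^{v_+},\nabla^{\pt})\Big).
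\end{equation}
Here $\widehat\eta$ is the Bismut--Cheeger eta form and $T\hA$ is the transgression of the $\hA$-form, with the conventions of Section~\ref{sec:main}.
\end{mainthm}

Let us describe the proof. Near the edge, $\eth$ is unitarily equivalent to $c(\pa_x)(\pa_x+A_x)$, where $A_x$ is the Dirac operator of the level set $\{x\}\times N$. The operators $A_x$ cannot in general be diagonalized simultaneously. However, the single involution $J=\sgn\eth_Z$ of $L^2(N;\cS)$ satisfies
\begin{equation}\label{eq:introkey}
A_xJ+JA_x\ \ge\ \frac1x-K
\end{equation}
for some constant $K$ and all small $x$ (Lemma~\ref{lem:key}). Differentiating $q(x)=\ang{u(x),Ju(x)}$ therefore bounds $\int|u|^2\,dx/x$ in terms of the graph norm of $u$ and the value of $q$ at the inner end of the collar. That value has the favorable sign for two kinds of spinors: those in the maximal domain of $\eth$, in the limit $x\to0$, and those satisfying the APS condition at $x=\eps$.

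The resulting Hardy inequality (Proposition~\ref{prop:hardy}) removes the boundary term from Green's formula and prevents mass from concentrating at the edge. This gives Theorem~\ref{thm:esa}. It also shows that APS problems on $M_\eps=\{x\ge\eps\}$ converge to $\eth$ in the norm resolvent sense, so that they have the same index as $\eth$ for small $\eps$ (Theorem~\ref{thm:equal}). Letting $\eps\to0$ in the APS formula gives \eqref{eq:main}.

Besides standard elliptic theory, we quote two theorems about smooth compact manifolds: the APS theorem for a product collar (Theorem~\ref{thm:APS}) and the adiabatic limit theorem of Bismut and Cheeger (Theorem~\ref{thm:BC}). The proof in \cite{AGR} uses both. It also uses a parametrix in the edge calculus, an invertible double and its Calder\'on projectors, the adiabatic pseudodifferential calculus, uniform inequalities for Bessel functions, and the APS theorem for non-product collars. None of these is needed here.

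The plan of truncating and taking an adiabatic limit is that of \cite{AGR}, and appears earlier in \cite{LMP} and \cite{Bruning}. Br\"uning's paper \cite{Bruning}, on the signature operator, is the closest precursor. He obtains essential self-adjointness under the analogue of \eqref{eq:witt} from an operator-valued parametrix, and computes the index by a gluing theorem; see also \cite{Orduz}. Hartmann, Lesch and Vertman \cite{HLV} study domains without microlocal analysis, by inverting model Bessel operators. A much more general index theorem is proved in \cite{AGR2} by constructing the heat kernel.

Two of our ingredients are borrowed. The fact that the vertical and horizontal Dirac operators anticommute up to a vertical operator (Lemma~\ref{lem:dirac}) is the one used by Bismut and Cheeger \cite{BC} to prove invertibility in the adiabatic limit. Corollary~\ref{cor:inertia} is Lyapunov's argument, familiar from the inertia theorem for matrices \cite{OS}. What appears to be new is the use of $J$ as a multiplier, through \eqref{eq:introkey}, to control the maximal domain and the APS domains by the same estimate.

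\section{Warped metrics and their Dirac operators}\label{sec:geometry}

This section contains standard computations, cf.\ \cite{BC} and \cite[Section~2]{AGR}. We allow an arbitrary warping function, so that the truncated manifolds can be given product collars. Set
\[
h_r=r^2g_Z+\phi^*g_Y\quad(r>0),\qquad g_\rho=dx^2+h_{\rho(x)},
\]
where $\rho$ is smooth and positive. The metric \eqref{eq:metric} corresponds to $\rho(x)=x$.

\subsection{The Levi-Civita connection}

Let $V_\alpha$ be a local $g_Z$-orthonormal vertical frame, and let $\wt U_i$ be the horizontal lift of a local orthonormal frame on $Y$. Then $e_\alpha=V_\alpha/r$ and $e_i=\wt U_i$ form an orthonormal frame for $h_r$. Let $a,b,c$ run over indices of both kinds, and put $\Gamma^r_{abc}=h_r(\nabla^{h_r}_{e_a}e_b,e_c)$. The brackets $[V_\alpha,V_\beta]$ and $[\wt U_i,V_\alpha]$ are vertical, so the Koszul formula gives
\begin{equation}\label{eq:scaling}
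\Gamma^r_{abc}=\Gamma^1_{abc}\cdot
\begin{cases}
r^{-1}&\text{if all three indices are vertical},\\
r&\text{if exactly one index is vertical},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
Evaluating on the fixed vector fields $V_\alpha=re_\alpha$ and $\wt U_i$, we find that the connection matrix of $h_r$ is a polynomial in $r$. With respect to $TN/Y\oplus\phi^*TY$ it has the form
\begin{equation}\label{eq:omega}
\omega^r=\begin{pmatrix}\omega^v&O(r)\\ O(r)&\phi^*\omega^Y+O(r^2)\end{pmatrix},
\end{equation}
where $\omega^v$ is independent of $r$ and $\omega^Y$ is the connection matrix of $g_Y$.

For $g_\rho$ we use the frame $\pa_x,e_a$ with $r=\rho(x)$. It is parallel along the $x$-lines, and the shape operator of the level sets is $\rho'/\rho$ times the vertical projection. Hence the connection matrix of $g_\rho$ is
\begin{equation}\label{eq:conn}
\omega^{\rho(x)}+\rho'(x)\,\theta,
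\end{equation}
where $\omega^r$ acts as zero on $\pa_x$ and, for $W\in TN$,
\[
\theta(W)\pa_x=\sum_\alpha g_Z(W,V_\alpha)e_\alpha,\qquad
\theta(W)e_\alpha=-g_Z(W,V_\alpha)\pa_x,\qquad \theta(W)e_i=0 .
\]
When $\rho(x)=x$ our frame is a frame of $T_{\ie}M$ and \eqref{eq:conn} is smooth up to $x=0$. In particular $\hA(M)$ is smooth up to the boundary. Setting $x=0$, we see that $\nabla^{\pt}$ and $\nabla^{v_+}$ have matrices $\omega^v$ and $\omega^v+\theta$.

\subsection{The tangential operator}

For every $\rho$, these frames identify the tangent bundle of the collar isometrically with the pull-back of $\bbR\oplus TN/Y\oplus\phi^*TY$. They therefore identify the spinor bundles of all the $g_\rho$ with the pull-back of one bundle $\cS\to N$. Let $\cH=L^2(N;\cS)$, defined using the volume form of $h_1$. We write $\ang{\cdot,\cdot}$ and $|\cdot|$ for the inner product and norm of $\cH$, and $\|\cdot\|$ for $L^2$-norms over $M$. Multiplication by $\rho^{f/2}$ maps the $L^2$-spinors of $g_\rho$ unitarily onto $L^2(dx;\cH)$, and we always make this identification on the collar.

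In a local spin frame the endomorphisms $\gamma_a=-c(\pa_x)c(e_a)$ are constant matrices, with $\gamma_a\gamma_b=c(e_a)c(e_b)$. The Dirac operator of $h_r$ on $\cS\to N$ and the fiber operator are
\begin{equation}\label{eq:fiberop}
A_r=\sum_a\gamma_a\Big(e_a+\frac14\sum_{b,c}\Gamma^r_{abc}\gamma_b\gamma_c\Big),\qquad
\eth_Z=\sum_\alpha\gamma_\alpha\Big(V_\alpha+\frac14\sum_{\beta,\delta}\Gamma^1_{\alpha\beta\delta}\gamma_\beta\gamma_\delta\Big).
\end{equation}
The volume form of $h_r$ is a constant multiple of that of $h_1$, so $A_r$ is self-adjoint on $\cH$ with domain $H^1(N;\cS)$. It anticommutes with $c(\pa_x)$ and preserves $\cS^\pm$. Its restriction $A_r^+$ to $\cS^+$ is the spin Dirac operator of $(N,h_r)$. The operator $\eth_Z$ is elliptic and self-adjoint on each fiber, and so defines a self-adjoint operator on $\cH$.

\begin{Lemma}\label{lem:dirac}
On $L^2(dx;\cH)$ the Dirac operator of $g_\rho$ is
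\begin{equation}\label{eq:normalform}
c(\pa_x)\big(\pa_x+A_{\rho(x)}\big).
\end{equation}
Moreover $A_r=r^{-1}\eth_Z+B_r$, where $\eth_ZB_r+B_r\eth_Z$ is a first order operator involving only vertical derivatives, with coefficients bounded uniformly for $0<r\le1$.
\end{Lemma}

\begin{proof}
The term $\rho'\theta$ in \eqref{eq:conn} contributes
\[
\frac{\rho'}{2\rho}\sum_\alpha c(e_\alpha)c(\pa_x)c(e_\alpha)=\frac{f\rho'}{2\rho}\,c(\pa_x)
\]
to the Dirac operator, and conjugation by $\rho^{f/2}$ cancels it. The other terms give \eqref{eq:normalform}.

By \eqref{eq:scaling}, locally $B_r=\sum_i\gamma_i\wt U_i+E_0+rE_1$ with smooth matrices $E_0$, $E_1$. The anticommutator of $\eth_Z$ with $E_0+rE_1$ has the stated form. Each $\gamma_i$ anticommutes with $\eth_Z$, so
\[
\eth_Z\,\gamma_i\wt U_i+\gamma_i\wt U_i\,\eth_Z=\gamma_i\,[\wt U_i,\eth_Z].
\]
This also has the stated form, because $[\wt U_i,V_\alpha]$ is vertical.
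\end{proof}

\subsection{Truncation and the APS boundary condition}

Fix a smooth function $\psi\colon[1,\infty)\to[1,\infty)$ such that $\psi=1$ near $1$, $\psi(s)=s$ for $s\ge2$, and $\psi(s)\le s$ everywhere. For $0<\eps<x_0/4$ put
\begin{equation}\label{eq:rho}
\rho_\eps(x)=\eps\,\psi(x/\eps)\le x .
\end{equation}
Let $g_\eps$ be the metric on $M_\eps=M\setminus\{x<\eps\}$ that equals $g_{\rho_\eps}$ on the collar and $g$ on $M_{2\eps}$. Near $\pa M_\eps$ it is the product $dx^2+h_\eps$. Let $\eth_\eps$ be its Dirac operator, with domain
\[
\cD_\eps=\{u\in H^1(M_\eps;\cS)\colon u(\eps)\in\cH_-(A_\eps)\}.
\]
Here $\cH_-(A_r)$ is the closed span of the eigenvectors of $A_r$ with negative eigenvalue. We write $\eth_\eps^+$ for the restriction of $\eth_\eps$ to sections of $\cS^+$.

\begin{Theorem}[Atiyah--Patodi--Singer \cite{APS}]\label{thm:APS}
If $A_\eps$ is invertible, then $\eth_\eps$ is self-adjoint with compact resolvent, and
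\[
\Ind\eth_\eps^+=\int_{M_\eps}\hA(g_\eps)-\frac12\eta(A_\eps^+).
\]
\end{Theorem}

We include $\eps=0$ in the notation by setting $\rho_0(x)=x$ and letting $\eth_0$ be $\eth$ on its \emph{maximal} domain
\[
\cD_0=\{u\in L^2(M;\cS)\colon \eth u\in L^2(M;\cS)\},
\]
where $\eth u$ is taken in the sense of distributions on $M^\circ$. Extension by zero in $L^2(dx;\cH)$ makes each $L^2(M_\eps,g_\eps;\cS)$ a closed subspace of $L^2(M;\cS)$.

\section{The domain of $\eth$}\label{sec:domain}

From now on we assume \eqref{eq:witt}. Then $J=\sgn\eth_Z$ is a self-adjoint unitary operator on $\cH$.

\subsection{The sign of the fiber operator}

\begin{Lemma}\label{lem:key}
There is a constant $K\ge1$ such that, for $0<r<1/K$ and $v\in H^1(N;\cS)$,
\begin{equation}\label{eq:key}
2\Re\ang{A_rv,Jv}\ge\Big(\frac1r-K\Big)|v|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $w$ be smooth and $r\le1$. By \eqref{eq:witt} we have $|w|\le2|\eth_Zw|$. Lemma~\ref{lem:dirac} and the elliptic estimate on the fibers, which is uniform since $Y$ is compact, give
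\[
\big|2\Re\ang{\eth_Zw,B_rw}\big|=\big|\ang{(\eth_ZB_r+B_r\eth_Z)w,w}\big|
\le C\big(|\eth_Zw|+|w|\big)|w|\le6C|\eth_Zw|^2 .
\]
With $K=\max(1,3C)$ it follows that
\[
\Re\ang{\eth_Zw,A_rw}\ge\Big(\frac1r-K\Big)|\eth_Zw|^2 .
\]

To replace $\eth_Z$ by its sign we integrate over its resolvents. By density we may assume that $v$ is smooth. For $t\in\bbR$ let $w_t=(\eth_Z+it)^{-1}v$. This is smooth on $N$, since $\eth_Z+it$ is a smooth family of invertible elliptic operators on the fibers. As $\ang{w_t,A_rw_t}$ is real,
\[
\Re\ang{A_rv,w_t}=\Re\ang{(\eth_Z+it)w_t,A_rw_t}=\Re\ang{\eth_Zw_t,A_rw_t}\ge\Big(\frac1r-K\Big)|\eth_Zw_t|^2 .
\]
Integrate over $|t|\le T$ and let $T\to\infty$. For real $\mu$ with $|\mu|\ge1/2$,
\[
\int_{-T}^T\frac{dt}{\mu+it}=2\arctan\frac T\mu\longrightarrow\pi\sgn\mu\quad\text{boundedly},
\qquad
\int_\bbR\frac{\mu^2\,dt}{\mu^2+t^2}=\pi|\mu|\ge\frac\pi2 .
\]
The spectral theorem for $\eth_Z$ now gives $\pi\Re\ang{A_rv,Jv}\ge\frac\pi2(\frac1r-K)|v|^2$.
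\end{proof}

We shrink the collar so that $x_0<1/K$.

\begin{Corollary}\label{cor:inertia}
For $0<r\le x_0$ the operator $A_r$ is invertible, and $\ang{v,Jv}\le0$ for every $v\in\cH_-(A_r)$.
\end{Corollary}

\begin{proof}
By \eqref{eq:key} the self-adjoint elliptic operator $A_r$ has no kernel. For the second claim it suffices to treat a finite sum $v$ of eigenvectors with negative eigenvalues. Then $v_t=e^{tA_r}v$ tends to $0$ as $t\to+\infty$, while $\frac d{dt}\ang{v_t,Jv_t}=2\Re\ang{A_rv_t,Jv_t}\ge0$. Hence $\ang{v,Jv}\le0$.
\end{proof}

\subsection{A Hardy inequality}

\begin{Proposition}\label{prop:hardy}
There is a constant $C$ such that, for all $0\le\eps<x_0/4$ and all $u\in\cD_\eps$,
\begin{equation}\label{eq:hardy}
\int_\eps^{x_0}|u(x)|^2\,\frac{dx}x\le C\big(\|u\|^2+\|\eth_\eps u\|^2\big).
\end{equation}
\end{Proposition}

\begin{proof}
After multiplying by a fixed cutoff function equal to $1$ for $x\le x_0/2$, we may assume that $u$ is supported in $\{x<x_0\}$. Put
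\[
q(x)=\ang{u(x),Ju(x)},\qquad m(x)=2|(\eth_\eps u)(x)|\,|u(x)|+K|u(x)|^2 .
\]
Both functions are integrable. We will bound the left side of \eqref{eq:hardy} by $\int_\eps^{x_0}m\,dx$, which suffices.

The spinor $u$ is locally $H^1$ on $\{x>0\}\cap\{x\ge\eps\}$, by definition if $\eps>0$ and by interior elliptic regularity if $\eps=0$. So $q$ is locally absolutely continuous there, and $u(x)\in H^1(N;\cS)$ for almost every $x$. By \eqref{eq:normalform} we have $\pa_xu=-c(\pa_x)\eth_\eps u-A_{\rho_\eps(x)}u$. Since $\rho_\eps(x)\le x$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:ode}
q'=2\Re\ang{\pa_xu,Ju}\le m-\frac{|u|^2}x
\end{equation}
almost everywhere. Integrating, and using $q(x_0)=0$, we get for every positive $\delta\in[\eps,x_0]$
\begin{equation}\label{eq:integrated}
\int_\delta^{x_0}|u|^2\,\frac{dx}x\le q(\delta)+\int_\delta^{x_0}m\,dx .
\end{equation}

If $\eps>0$, take $\delta=\eps$. Then $q(\eps)\le0$ by Corollary~\ref{cor:inertia}, and we are done.

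If $\eps=0$, combine \eqref{eq:ode} with $q\le|u|^2$ to obtain
\[
(xq)'\le q-|u|^2+xm\le xm .
\]
As $q$ is integrable, $s_jq(s_j)\to0$ along some sequence $s_j\to0$. Integrating from $s_j$ to $\delta$ and passing to the limit gives
\[
q(\delta)\le\frac1\delta\int_0^\delta xm\,dx\le\int_0^\delta m\,dx .
\]
Insert this in \eqref{eq:integrated} and let $\delta\to0$.
\end{proof}

The number $1/2$ in \eqref{eq:witt} is what makes the coefficient of $|u|^2/x$ in \eqref{eq:ode} equal to $1$, and this is exactly what the case $\eps=0$ requires.

\begin{Corollary}\label{cor:compact}
Suppose that $\eps_j\ge0$ tends to $0$, that $u_j\in\cD_{\eps_j}$, and that $\|u_j\|+\|\eth_{\eps_j}u_j\|$ is bounded. Then a subsequence of $(u_j)$ converges in $L^2(M;\cS)$.
\end{Corollary}

\begin{proof}
On any compact subset of $M^\circ$ we have $\eth_{\eps_j}=\eth$ for large $j$. By interior elliptic estimates and Rellich's lemma, a subsequence converges in $L^2_{\rm loc}(M^\circ)$. By \eqref{eq:hardy}, $\int_0^\delta|u_j|^2dx=O(\delta)$ uniformly in $j$, so it converges in $L^2(M;\cS)$.
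\end{proof}

\subsection{Proof of Theorem \ref{thm:esa}}

Let $u,v\in\cD_0$. Green's formula on $(M_\delta,g)$ gives
\[
\big|(\eth u,v)_{L^2(M_\delta)}-(u,\eth v)_{L^2(M_\delta)}\big|\le|u(\delta)|\,|v(\delta)| .
\]
By \eqref{eq:hardy} the right side is integrable against $d\delta/\delta$, so it tends to $0$ along some sequence $\delta\to0$. Thus $\eth_0$ is symmetric. Since $\eth_0$ is the adjoint of $\eth|_{C_c^\infty}$, the latter is essentially self-adjoint and $\cD=\cD_0$. Corollary~\ref{cor:compact} with all $\eps_j=0$ says that $\cD$ embeds compactly in $L^2$. Hence $\eth_0$ has compact resolvent and is Fredholm. \qed

\section{Equality of indices}\label{sec:equal}

For $0\le\eps<x_0/4$ let $R_\eps$ be the operator on $L^2(M;\cS)$ that equals $(\eth_\eps+i)^{-1}$ on spinors supported in $M_\eps$ and vanishes on their orthogonal complement.

\begin{Theorem}\label{thm:equal}
As $\eps\to0$, $R_\eps\to R_0$ in operator norm. For all sufficiently small $\eps>0$,
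\[
\Ind\big(\eth\colon\cD^+\to L^2(M;\cS^-)\big)=\Ind\eth_\eps^+ .
\]
\end{Theorem}

\begin{proof}
If the first claim fails, there are $\eps_j\to0$ and unit vectors $v_j$ with $\|(R_{\eps_j}-R_0)v_j\|$ bounded away from $0$. We may assume that $v_j$ converges weakly to some $v$. The spinors $u_j=R_{\eps_j}v_j$ satisfy $\|u_j\|^2+\|\eth_{\eps_j}u_j\|^2\le1$, so by Corollary~\ref{cor:compact} we may also assume that $u_j\to u$ in $L^2$. Testing against $C_c^\infty(M^\circ;\cS)$ shows that $(\eth+i)u=v$. Hence $u$ lies in the maximal domain and $u=R_0v$. But $R_0$ is compact, so $R_0v_j\to R_0v$ as well. This is a contradiction.

It follows that the compact operators $G_\eps=R_\eps^*R_\eps=(1+\eth_\eps^2)^{-1}\oplus0$ converge in norm to $G_0$. They preserve $L^2(M;\cS^\pm)$. Choose $a\in(0,1)$ so that $G_0$ has no spectrum in $[a,1)$, and let $P_\eps^\pm$ be the spectral projection of $G_\eps$ on $L^2(M;\cS^\pm)$ for the interval $(a,1]$. Then $P_0^\pm$ projects onto the kernel of $\eth_0$ in $L^2(M;\cS^\pm)$. Moreover $P_\eps^\pm\to P_0^\pm$ in norm, so their ranks agree for small $\eps$.

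The range of $P_\eps^+\oplus P_\eps^-$ is the sum of $\ker\eth_\eps$ and finitely many eigenspaces of $\eth_\eps^2$ with positive eigenvalue. On each of the latter, $\eth_\eps$ maps the $\cS^+$ part isomorphically onto the $\cS^-$ part. Therefore
\[
\Ind\eth_\eps^+=\rank P_\eps^+-\rank P_\eps^-=\rank P_0^+-\rank P_0^-=\Ind\eth_0^+ .\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem: passing to the limit}\label{sec:main}

We first fix conventions. Orient $N$ so that the collar $[0,x_0]\times N$ has the product orientation, and define fiber integration by $\int_N\phi^*\alpha\wedge\beta=\int_Y\alpha\wedge\int_Z\beta$. On the pull-back of $\ang{\pa_x}\oplus TN/Y$ to $\bbR_t\times N$ consider the connection
\[
\overline\nabla=\nabla^{\pt}+t(\nabla^{v_+}-\nabla^{\pt}),
\]
whose matrix is $\omega^v+t\theta$. The transgression form is
\begin{equation}\label{eq:transgression}
T\hA(\nabla^{v_+},\nabla^{\pt})=\int_0^1\big(\iota_{\pa_t}\hA(\overline\nabla)\big)\,dt,
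\end{equation}
so that $dT\hA(\nabla^{v_+},\nabla^{\pt})=\hA(\nabla^{v_+})-\hA(\nabla^{\pt})$. Orienting $N$ by the outward normal and reversing the path of connections would give the same term in \eqref{eq:main}.

The eta form $\widehat\eta(\eth_Z)$ is taken for the spinor bundle $\cS^+$ of $N$. It is normalized to equal the eta invariant of the link when $Y$ is a point, so it is $2\eta(\mathbb A)$ in the notation of \cite{Goette}.

\begin{Theorem}[Bismut--Cheeger \cite{BC}]\label{thm:BC}
Let $\phi\colon N\to Y$ be a Riemannian submersion of closed manifolds, with $N$ odd-dimensional and spin, whose fiber Dirac operators are invertible. As $\eps\to0$, the eta invariant of the Dirac operator of $g_Z+\eps^{-2}\phi^*g_Y$ converges to $\int_Y\hA(Y)\,\widehat\eta(\eth_Z)$.
\end{Theorem}

For a version in which $Y$ need not be spin, and $\widehat\eta$ is defined through local spin structures, see \cite[Theorem~0.1]{Goette}. Remark~\ref{rem:orient} deals with non-orientable $Y$.

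\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:equal}, Corollary~\ref{cor:inertia} and Theorem~\ref{thm:APS}, for small $\eps>0$,
\begin{equation}\label{eq:three}
\Ind\big(\eth\colon\cD^+\to L^2(M;\cS^-)\big)
=\int_{M_{2\eps}}\hA(M)-\frac12\eta(A_\eps^+)+\int_{[\eps,2\eps]\times N}\hA(g_\eps).
\end{equation}
We let $\eps\to0$ in each term. The first tends to $\int_M\hA(M)$, because $\hA(M)$ is smooth up to the boundary. The eta invariant is unchanged by constant rescaling of the metric, and $\eps^{-2}h_\eps=g_Z+\eps^{-2}\phi^*g_Y$. So by Theorem~\ref{thm:BC} the second term tends to $-\frac12\int_Y\hA(Y)\,\widehat\eta(\eth_Z)$.

In the third term substitute $x=\eps s$. By \eqref{eq:conn} and \eqref{eq:rho}, the connection matrix of $g_\eps$ on $[1,2]_s\times N$ is
\[
\omega^{\eps\psi(s)}+\psi'(s)\,\theta .
\]
By \eqref{eq:omega} this converges in $C^\infty$ to $(\omega^v+\psi'(s)\theta)\oplus\phi^*\omega^Y$. The limit is the pull-back of $\overline\nabla\oplus\phi^*\nabla^Y$ under $t=\psi'(s)$. Since $\hA$ is multiplicative, $\psi'(1)=0$ and $\psi'(2)=1$, the third term tends to
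\[
\int_{[0,1]\times N}\phi^*\hA(Y)\wedge\hA(\overline\nabla)=\int_Y\hA(Y)\int_ZT\hA(\nabla^{v_+},\nabla^{\pt}),
\]
by \eqref{eq:transgression}. Thus \eqref{eq:three} becomes \eqref{eq:main}.
\end{proof}

We close with two remarks on the hypotheses.

\begin{Remark}[non-orientable strata]\label{rem:orient}
If $Y$ is not orientable, then $\widehat\eta$ and $\int_Z$ take values in forms twisted by its orientation bundle, and Theorem~\ref{thm:BC} reduces to the oriented case as follows. Pull $N$ back to the orientation cover of $Y$. Let $\sigma$ be the deck transformation and $\wt A$ the lift of $\eps A_\eps^+$. Then $2\eta(A_\eps^+)-\eta(\wt A)$ is the integral of the trace of the Schwartz kernel of $\sgn\wt A$ over the graph of $\sigma$. The metrics $\eps^{-2}h_\eps$ have uniformly bounded geometry and volume $O(\eps^{-\dim Y})$, and $\sigma$ moves every point by at least $c/\eps$. By \eqref{eq:key}, $|\wt A|\ge1/4$ for small $\eps$, so $\sgn$ may be replaced by a fixed smooth function that agrees with it outside $(-1/4,1/4)$. The Fourier transform of that function decays rapidly, so finite propagation speed \cite{CGT} makes the integral $O(\eps^\infty)$.
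\end{Remark}

\begin{Remark}[higher order terms in the metric]\label{rem:perturb}
Theorem~\ref{thm:esa} and the Main Theorem extend to any metric $g'$ on $T_{\ie}M$ with $g'-g\in x^2C^\infty(M;\operatorname{Sym}^2T^*_{\ie}M)$. Put $g^t=g+t(g'-g)$ for $0\le t\le1$, identify the spinor bundles as in \cite{BG}, and identify the $L^2$-spaces unitarily. On $C_c^\infty$ the Dirac operators satisfy
\[
\|(\eth^t-\eth^s)u\|\le C|t-s|\big(\|x\nabla u\|+\|u\|\big)\le C'|t-s|\big(\|\eth^su\|+\|u\|\big).
\]
The second inequality is the Lichnerowicz formula applied to $xu$, since the scalar curvature of $g^s$ is $O(x^{-2})$ uniformly in $s$. By finitely many applications of the Kato--Rellich theorem, each $\eth^t$ is essentially self-adjoint with domain $\cD$. They form a continuous family of Fredholm operators, so the index is constant. The Levi-Civita connections of the $g^t$ are smooth on $T_{\ie}M$ and agree over $N$. By Stokes' theorem the right side of \eqref{eq:main} is also independent of $t$.
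\end{Remark}

\end{document}
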